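\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\parag}[1]{\smallskip\noindent{\bf #1 --}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Minimal laminations with prescribed leaves]{A short construction of minimal laminations by hyperbolic surfaces with prescribed leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

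\begin{document}

\begin{abstract}
Alvarez, Brum, Mart\'inez and Potrie proved that a single minimal lamination by hyperbolic surfaces can have all noncompact orientable surfaces among its leaves, and that any countable list of non-simply connected leaves can be prescribed exactly. We give a short proof of both results, with no geometric estimates. It combines a tower of mod $2$ homology coverings of a surface with a tower of finite graphs. An appendix, which the main proof does not use, recovers their theorem on the second systole.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{lamination by surfaces} is a compact metrizable space covered by compatible charts, each the product of a disk and a compact set. The disks assemble into surfaces, the \emph{leaves}, and the lamination is \emph{minimal} if each leaf is dense. A property holds for the \emph{generic leaf} if the leaves having it fill a residual set. As in \cite{ABMP}, surfaces are connected and orientable. A surface is \emph{open} if it is noncompact and has no boundary.

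Every open surface is a leaf of a foliation of a closed $3$-manifold, by Cantwell and Conlon \cite{CC}, and even of a minimal one, by Gusm\~ao and Meni\~no Cot\'on \cite{GM}. Blanc \cite{Blanc} announced a minimal lamination containing all open surfaces at once. For laminations by \emph{hyperbolic} surfaces, Alvarez, Brum, Mart\'inez and Potrie \cite{ABMP} obtained the two theorems below. The purpose of this note is to give them a simpler proof.

\begin{maintheorem}\label{t.A}
There is a minimal lamination by hyperbolic surfaces, with generic leaf a plane, in which every open surface is homeomorphic to some leaf.
\end{maintheorem}

\begin{maintheorem}\label{t.B}
Let $S_1,S_2,\ldots$ be a finite or infinite sequence of open surfaces other than the plane, with repetitions allowed. There is a minimal lamination by hyperbolic surfaces, with generic leaf a plane, whose non-simply connected leaves can be listed without repetition as $L_1,L_2,\ldots$ so that $L_i$ is homeomorphic to $S_i$ for all $i$.
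\end{maintheorem}

As in \cite{FSW} and \cite{ABMP}, the laminations are inverse limits of finite coverings of a closed hyperbolic surface, which here may be chosen arbitrarily. The proof in \cite{ABMP} starts from the following theorem, obtained there with Wolff after a suggestion of Wilton.

\begin{maintheorem}\label{t.C}
Given a simple closed geodesic $\alpha$ in a closed hyperbolic surface and $K>0$, there is a finite covering in which $\alpha$ has a non-separating one-to-one lift, and all other simple closed geodesics are longer than $K$.
\end{maintheorem}

That proof continues with surgeries of coverings and a relative form of residual finiteness, and it identifies the leaves by controlling systoles, collars and injectivity radii along the tower. We need none of these steps, nor Theorem \ref{t.C}, nor the classification of open surfaces. Two observations replace them.

First, it is not necessary to remove all short unwanted curves at each level of the tower. An unwanted loop that survives in a leaf can be taken simple. It is then simple at all high levels, where mod $2$ homology is enough to rule it out.

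Second, only one tower of surfaces has to be analysed: a tower with one leaf a punctured torus and all other leaves planes. The surface group retracts onto the fundamental group of that leaf. A product construction then replaces the leaf by the thickened leaves of any tower of graphs, and graphs are easy to prescribe. The annulus, which is left to the reader in \cite{ABMP}, needs no separate treatment.

Some ingredients are borrowed. Organizing finite pieces in a forest is an idea of \cite{ABMP}. Alvarez and Brum \cite{AB} use forests and towers of graphs, pulled back by a homomorphism onto a free group, to build laminations whose generic leaf is a Cantor tree. It is the product with our first tower that gives planes instead. Opening simple curves in small coverings goes back to Hempel \cite{Hempel}, and embedding compact sets in finite coverings to Scott \cite{Scott}. Proposition \ref{p.torus} is close in spirit to the profinite malnormality results of Wilton and Zalesskii \cite{WZ}, which are not used.

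\parag{Organization of the paper} Section \ref{s.prelim} recalls facts on towers and ribbon graphs. Section \ref{s.example} builds the first tower. Section \ref{s.toolbox} contains the product construction and a lemma on coverings of graphs. The towers of graphs are built in Section \ref{s.forests}, and Theorems \ref{t.A} and \ref{t.B} follow in Section \ref{s.proof}. The appendix proves Theorem \ref{t.C}.

\section{Preliminaries}\label{s.prelim}

\subsection{Towers of coverings and their leaves}\label{ss.towers}

Let $M_0$ be a closed hyperbolic surface or a finite connected graph, with fundamental group $\Gamma$. A \emph{tower} over $M_0$ is a sequence of finite coverings $M_{n+1}\to M_n$ of connected spaces. We write $M_\infty$ for its inverse limit and $\Pi_n:M_\infty\to M_n$ for the projections.

Taking fibers over the base point, a tower is the same thing as a sequence of equivariant maps $X_{n+1}\to X_n$ of finite transitive $\Gamma$-sets, with $X_0$ a point. We call $X=\varprojlim X_n$ the \emph{fiber} of the tower. Then
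$$M_\infty=\Gamma\backslash(\widetilde M_0\times X).$$
The \emph{leaves} are the images of the sets $\widetilde M_0\times\{x\}$. They correspond to the $\Gamma$-orbits in $X$, and the leaf of $x$ is $\Gamma_x\backslash\widetilde M_0$, where $\Gamma_x$ is the stabilizer of $x$.

Every orbit is dense in $X$, since each $X_n$ is transitive. So if $M_0$ is a surface, $M_\infty$ is a minimal lamination by hyperbolic surfaces. The points with trivial stabilizer form an invariant $G_\delta$ subset of $X$. Hence \emph{if one leaf is a plane, so is the generic leaf}.

\begin{lemma}\label{l.compact}
If $P,Q\subset M_\infty$ are disjoint compact sets, then $\Pi_n(P)$ and $\Pi_n(Q)$ are disjoint for large $n$. If $P$ is a compact subset of a leaf, for the leaf topology, then $\Pi_n$ is injective on $P$ for large $n$.
\end{lemma}

\begin{proof}
Consider the pairs $(x,y)$ in $P\times Q$, respectively in $P\times P$, with $x\neq y$ and $\Pi_n(x)=\Pi_n(y)$. They form a compact set; in the second case this is because $\Pi_n$ is locally injective on the leaf. These sets decrease with $n$ and have empty intersection, so they are eventually empty.
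\end{proof}

We also use a standard fact (see \cite[\S1.2]{FM}). In any covering of a closed hyperbolic surface, an essential simple closed curve is freely homotopic to a simple closed geodesic, and two disjoint such curves give equal or disjoint geodesics. Here \emph{essential} means not null-homotopic.

\subsection{Open surfaces and ribbon graphs}

In this note, a \emph{ribbon graph} is a set of vertices, each carrying three cyclically ordered half-edges, with some half-edges joined in pairs to form edges. The others are \emph{free}, and the graph is \emph{trivalent} if there are no free half-edges. A \emph{morphism} sends vertices to vertices, the half-edges at a vertex bijectively to those at its image preserving the cyclic order, and edges to edges. A morphism between connected trivalent graphs is a covering, and any covering of a trivalent ribbon graph is again one.

To \emph{subdivide} an edge is to replace it by a path through new vertices, each having one free half-edge, on either side. A \emph{cycle} is an embedded circle.

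\parag{The surface of a ribbon graph} Take one oriented triangle without its corners for each vertex of $R$, with sides labelled by the half-edges in cyclic order. Glue joined sides compatibly with the orientations and delete the free sides. For connected $R$ this gives an open surface $\Ss(R)$, which deformation retracts onto $R$.

Let $\Theta$ be the trivalent ribbon graph given by cutting the once-punctured torus into two triangles. If $G\to\Theta$ is a connected covering, then $\Ss(G)$ is the covering of the punctured torus $\Ss(\Theta)$ associated with the same subgroup.

\begin{lemma}\label{l.ribbon}
\begin{enumerate}
\item Every open surface $S$ is homeomorphic to $\Ss(R)$ for some infinite connected ribbon graph $R$.
\item If $R'$ is obtained from $R$ by subdividing edges, then $\Ss(R')\cong\Ss(R)$.
\item If $R\subset G$ are connected ribbon graphs and every cycle of $G$ lies in $R$, then $\Ss(G)\cong\Ss(R)$.
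\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be a surface bounded by lines. Gluing a closed half-plane to each line adds an external collar to $M$, so the result is homeomorphic to $\Int(M)$. We use this remark in (1) and (3).

(1) This is Whitehead's spine argument \cite{Whitehead}. Triangulate $S$ and choose a maximal family of disjoint rays (infinite simple edge paths) in the $1$-skeleton. By K\"onig's lemma, the graph spanned by the remaining vertices has finite components. Choose a spanning tree in each component and attach it by one edge to a ray. We obtain a subcomplex $W$ containing all vertices, each component of which is a ray with finite trees attached.

A closed regular neighbourhood $N$ of $W$ is therefore a disjoint union of closed half-planes, and so is $N\setminus W\cong\partial N\times[0,1)$. Thus $S$ and $S\setminus W$ are both homeomorphic to $S\setminus N$. Finally $S\setminus W=\Ss(R)$, where $R$ has a vertex for each triangle and an edge for each edge of the triangulation not in $W$.

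(2) Subdividing an edge thickens the corresponding side to a strip.

(3) The graph $G$ is obtained from $R$ by attaching trees, each by a single edge. The part of $\Ss(G)$ given by such a tree is simply connected and bounded by one line, so it is a closed half-plane.
\end{proof}

\section{A first example: realizing a punctured torus}\label{s.example}

Fix a closed hyperbolic surface $\Sigma=\Gamma\backslash\D$ and a one-holed torus $T\subset\Sigma$ with geodesic boundary. Put the base point in $T$ and set $F=\pi_1(T)\subset\Gamma$. All homology has coefficients in $\Z/2$.

\begin{proposition}\label{p.torus}
There is a tower over $\Sigma$ with uncountable fiber $B$, and a point $o\in B$, such that $\Gamma_o=F$ and $\Gamma$ acts freely on $B\setminus\Gamma o$.
\end{proposition}

The proof uses the following way of making a curve non-separating.

\begin{lemma}\label{l.separating}
Let a simple closed curve $\beta$ separate a closed surface $\Sigma'$ into $U$ and $V$. Let $A_U$ and $A_V$ be nonzero quotients of $H_1(U)$ and $H_1(V)$. In the regular covering defined by
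$$H_1(\Sigma')=H_1(U)\oplus H_1(V)\longrightarrow A=A_U\oplus A_V,$$
all lifts of $\beta$ are one-to-one and non-separating.
\end{lemma}

\begin{proof}
Since $\beta$ is null-homologous, its lifts are one-to-one and are indexed by $A$. The components above $U$ and above $V$ are indexed by the cosets of $A_U$ and of $A_V$, and incidence is membership. Each coset of $A_U$ meets each coset of $A_V$ exactly once. So the graph dual to the lifts of $\beta$ is complete bipartite, with at least two vertices on each side. No edge disconnects such a graph.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.torus}]
Start with $(\Sigma_0,T_0)=(\Sigma,T)$. Let $\Sigma_{n+1}\to\Sigma_n$ be the regular covering with group
$$A_n=H_1(\Sigma_n)/H_1(T_n),$$
and let $T_{n+1}$ be any one of the homeomorphic lifts of $T_n$. Since $A_n\neq0$, the fiber $B$ is uncountable. The set $T_\infty=\varprojlim T_n$ is a copy of $T$ in a leaf $L$. Let $o$ be its point above the base point.

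We claim that \emph{no leaf contains a simple closed geodesic disjoint from $T_\infty$.} Suppose $\beta$ is one. By Lemma \ref{l.compact}, for large $n$ the curve $\beta_n=\Pi_n(\beta)$ is a simple closed geodesic disjoint from $T_n$, and $\beta_{n+1}$ is a one-to-one lift of it. Hence $[\beta_n]\in H_1(T_n)$. This class is also orthogonal to $H_1(T_n)$, on which the intersection form is nondegenerate. So $[\beta_n]=0$, and $\beta_n$ separates $\Sigma_n$ for all large $n$.

Fix such an $n$, and let $U\supset T_n$ and $V$ be the two sides of $\beta_n$. The surfaces $U\setminus\Int(T_n)$ and $V$ have geodesic boundary, so the first is not an annulus and the second is not a disk. Both therefore have positive genus, and the two summands in
$$A_n=\big(H_1(U)/H_1(T_n)\big)\oplus H_1(V)$$
are nonzero. By Lemma \ref{l.separating}, $\beta_{n+1}$ does not separate. This contradiction proves the claim.

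By the claim, a leaf other than $L$ has no essential simple closed curve, so it is a plane. Likewise, every essential simple closed curve of $L$ disjoint from $T_\infty$ is homotopic to $\partial T_\infty$. So $L\setminus\Int(T_\infty)$ is a half-open annulus, and $\Gamma_o=F$.
\end{proof}

\section{Two tools for constructing coverings}\label{s.toolbox}

\subsection{From towers of graphs to towers of surfaces}

The surface $F\backslash\D$ is $T$ with a funnel attached. Fix a homeomorphism $F\backslash\D\cong\Ss(\Theta)$, and use it to identify $F$ with $\pi_1(\Theta)$.

\begin{proposition}\label{p.product}
For every tower over $\Theta$ there are a tower over $\Sigma$ and an injection $\Lambda\mapsto L_\Lambda$, from the leaves of the first to the leaves of the second, such that $L_\Lambda\cong\Ss(\Lambda)$. All other leaves are planes, and so is the generic leaf.
\end{proposition}

\begin{proof}
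Choose a presentation $\Gamma=\langle a_i,b_i\mid[a_1,b_1]\cdots[a_g,b_g]\rangle$ with $F=\langle a_1,b_1\rangle$. There is a retraction $r:\Gamma\to F$ with $r(a_2)=b_1$, $r(b_2)=a_1$ and $r(a_i)=r(b_i)=1$ for $i>2$.

Let $Y=\varprojlim Y_n$ be the fiber of the given tower, and take $B=\varprojlim B_n$ and $o=(o_n)$ from Proposition \ref{p.torus}. Let $\Gamma$ act on $B_n\times Y_n$ by
$$\gamma(x,y)=(\gamma x,r(\gamma)y).$$
The set $\{o_n\}\times Y_n$ is one $F$-orbit, so it lies in one $\Gamma$-orbit $X_n$. The sets $X_n$ define a tower over $\Sigma$ whose fiber $X\subset B\times Y$ contains $\{o\}\times Y$.

Only elements of $F$ can send a point of $\{o\}\times Y$ into $\{o\}\times Y$. So the $\Gamma$-orbits of $X$ above $\Gamma o$ correspond bijectively to the $F$-orbits of $Y$, and the stabilizer of $(o,y)$ is $F_y$. The leaf of $(o,y)$ is thus $F_y\backslash\D\cong\Ss(\Lambda)$, where $\Lambda$ is the leaf of $y$.

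The other points of $X$ lie above $B\setminus\Gamma o$, so they have trivial stabilizer. Such points exist, because $B$ is uncountable and $X\to B$ is onto by minimality. By \S\ref{ss.towers}, the generic leaf is a plane.
\end{proof}

\subsection{Extending a morphism to a covering}

The last step of the next proof is M.~Hall's completion argument \cite{Hall}, in the form given by Stallings \cite{Stallings}.

\begin{lemma}\label{l.extension}
Let $G$ and $E$ be finite connected ribbon graphs, with $G$ trivalent. Let $D\subset E$ be any subgraph, $f:D\to G$ a morphism, and $\ell>0$. One can subdivide each edge of $E$ outside $D$ into a path of length greater than $\ell$, so that the subdivided graph embeds in a finite connected covering of $G$ whose projection restricts to $f$ on $D$.
\end{lemma}

\begin{proof}
First, any two oriented edges of $G$ are the first and last edges of arbitrarily long paths without backtracking. To see this, form a directed graph on the oriented edges, with an arrow $e\to e'$ when $e'$ can follow $e$ without backtracking. All its in-degrees and out-degrees equal $2$. Ignoring directions, the oriented edges entering or leaving a given vertex of $G$ are linked in a hexagon, so this graph is connected. It therefore has a directed Euler circuit, which we may follow for as long as we like.

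Send the vertices of $E$ outside $D$, with their half-edges, anywhere in $G$, respecting cyclic orders. For each edge of $E$ outside $D$, with half-edges $h$ and $h'$, choose a path in $G$ without backtracking, of length greater than $\ell$, that leaves by the image of $h$ and arrives by the image of $h'$. Subdivide the edge and map it along this path, pulling back the cyclic orders at the new vertices. This extends $f$ to a morphism on the subdivided graph.

Now add isolated vertices until all vertices of $G$ have the same number of preimages. For each edge of $G$, there are then equally many free half-edges above its two halves. Join them by any bijection. The result is a finite covering of $G$, and we keep the component containing the subdivided graph.
\end{proof}

\section{Including forests of ribbon graphs in towers}\label{s.forests}

\begin{definition}
A \emph{forest} consists, for each $n\geq1$, of a finite family of finite connected ribbon graphs, each having a free half-edge. These are the \emph{members} of \emph{floor} $n$. A member of floor $n+1$ has at most one \emph{parent}, which is a member of floor $n$ given with an embedding into it.

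A \emph{branch} is a sequence $\omega=(Z_n)_{n\geq m}$, with $Z_n$ on floor $n$, in which $Z_m$ has no parent and $Z_n$ is the parent of $Z_{n+1}$. Its \emph{limit} is the increasing union $R_\omega=\bigcup_n Z_n$.
\end{definition}

\begin{proposition}\label{p.forest}
For every forest there are a tower over $\Theta$ and an injection $\omega\mapsto\Lambda_\omega$, from branches to leaves, such that $\Ss(\Lambda_\omega)\cong\Ss(R_\omega)$ and all other leaves are trees.
\end{proposition}

\begin{proof}
Take the disjoint union of the members of floor $n$, and join a free half-edge of each to an auxiliary tree. This gives a finite connected ribbon graph $E_n$. For $n=0$, or if the floor is empty, let $E_n$ be a single vertex. Let $D_n\subset E_n$ be the union of the embedded copies of parents, and let $q_n:D_{n+1}\to E_n$ send each copy back to its original.

We will subdivide the edges of $E_n$ outside $D_n$ at stage $n$. Whenever an edge of a member is subdivided, we do the same to its copies in all descendants, and we keep the same names for all the graphs. Each edge of $R_\omega$ is affected only on the floor where it first appears. By Lemma \ref{l.ribbon}(2), the surfaces $\Ss(R_\omega)$ do not change.

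\smallskip\noindent\emph{Step 1. The tower.}
We construct coverings $G_{n+1}\to G_n$, with $G_0=\Theta$ and $E_n\subset G_n$, such that:
\begin{enumerate}
\item[(a)] the covering $G_{n+1}\to G_n$ restricts to $q_n$ on $D_{n+1}$;
\item[(b)] each original edge of $E_n$ outside $D_n$ has become a path of length greater than $n$;
\item[(c)] if an edge path in $G_{n+1}$ is closed or has both ends in $D_{n+1}$, its projection to $G_n$ crosses each edge outside $E_n$ an even number of times.
\end{enumerate}
Given $E_n\subset G_n$, let $O$ be the set of edges of $G_n$ outside $E_n$. Form the covering of $G_n$ with fiber $(\Z/2)^O$ in which crossing $e\in O$ changes the coordinate $e$, and crossing an edge of $E_n$ changes nothing. Let $G$ be its component containing $E_n\times\{0\}$. Apply Lemma \ref{l.extension} to $D_{n+1}\subset E_{n+1}$, the morphism $(q_n,0):D_{n+1}\to G$, and $\ell=n+1$. We get a covering $G_{n+1}$ of $G$, hence of $G_n$, satisfying (a) and (b). A path as in (c) projects to a path in $G$ whose ends have the same coordinates in $(\Z/2)^O$, so (c) holds too.

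\smallskip\noindent\emph{Step 2. The leaves.}
Let $\omega=(Z_n)$ be a branch. By (a), the inclusions $Z_n\subset G_n$ fit together and embed $R_\omega$ as a subgraph of a leaf $\Lambda_\omega$. For $x\in R_\omega$ and large $n$, the point $\Pi_n(x)$ lies in $Z_n\cap D_n$. Distinct branches have distinct members on all high floors, so the subgraphs $R_\omega$ are pairwise disjoint.

\emph{Let $\sigma$ be a cycle in a leaf, or an embedded edge path in a leaf with both ends in $\bigcup_\omega R_\omega$. We claim that $\sigma$ lies in a single $R_\omega$.}

For all large $n$, the projection $\sigma_n=\Pi_n(\sigma)$ is embedded by Lemma \ref{l.compact}, its length is at most $n$, and its ends, if any, are in $D_n$. It crosses each edge at most once, so (c) applied to $\sigma_{n+1}$ gives $\sigma_n\subset E_n$. If $\sigma_n$ entered one of the paths in (b), it would have to run through all of it, and it is too short for that. So $\sigma_n\subset D_n$. Being connected, $\sigma_n$ lies in one member $Z_n$ of floor $n$. By (a), $Z_n$ is the parent of $Z_{n+1}$, and the embedding $Z_n\to Z_{n+1}$ takes $\sigma_n$ to $\sigma_{n+1}$. These members form the tail of a branch $\omega$, and $\sigma\subset R_\omega$ as claimed.

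The claim for paths shows that no leaf contains two of the subgraphs $R_\omega$, so $\omega\mapsto\Lambda_\omega$ is injective. The claim for cycles then shows that the remaining leaves are trees, and that every cycle of $\Lambda_\omega$ lies in $R_\omega$. By Lemma \ref{l.ribbon}(3), $\Ss(\Lambda_\omega)\cong\Ss(R_\omega)$.
\end{proof}

\section{Proof of the main theorems}\label{s.proof}

By Propositions \ref{p.forest} and \ref{p.product}, every forest gives a minimal lamination by hyperbolic surfaces with generic leaf a plane. Distinct branches $\omega$ give distinct leaves, homeomorphic to $\Ss(R_\omega)$, and all other leaves are planes. It remains to choose the forest, which we do following \cite{ABMP}.

A \emph{rooted} ribbon graph is one with a distinguished half-edge. If $R$ is rooted, infinite and connected, let $R[n]$ be the rooted subgraph spanned by the vertices within distance $n$ of the root vertex. It is finite and connected, and it has a free half-edge.

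\begin{proof}[Proof of Theorem \ref{t.A}]
For each $n$ there are finitely many rooted graphs $R[n]$ up to isomorphism. Put one representative of each class on floor $n$, and let the parent of $R[n+1]$ be $R[n]$, with the root-preserving embedding. This embedding is unique, since a morphism on a connected ribbon graph is determined by the image of one half-edge. Every infinite connected ribbon graph is then the limit of a branch, and Lemma \ref{l.ribbon}(1) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.B}]
By Lemma \ref{l.ribbon}(1), write $S_i\cong\Ss(R_i)$ with $R_i$ rooted, infinite and connected. Put on floor $n$ one member $R_i[n]$ for each index $i\leq n$, and let $R_i[n]$ be the parent of $R_i[n+1]$. There is exactly one branch for each index $i$, and its limit is $R_i$. Since no $S_i$ is a plane, the corresponding leaves are exactly those that are not simply connected.
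\end{proof}

\appendix
\section{The second systole}

We prove Theorem \ref{t.C}. Products of coverings and the permutations in Step 1 are adapted from the appendix of \cite{ABMP}. Lemma \ref{l.compact} replaces the change of metric and the study of shortest curves made there.

If $\alpha$ separates, pass to the mod $2$ homology covering and use Lemma \ref{l.separating}. So we may assume that $\alpha\subset\Sigma$ is non-separating. Fix an odd integer $N\geq3$ with $N\cdot\mathrm{length}(\alpha)>K$. Call a finite connected covering \emph{good} if one component of the preimage of $\alpha$ has degree $1$ and all others have degree at least $N$. The component of degree $1$ is non-separating, because its homology class projects to $[\alpha]\neq0$.

\smallskip\noindent\emph{Step 1. If $\beta$ is a simple closed geodesic disjoint from $\alpha$, there is a good covering in which $\beta$ has no one-to-one lift.}

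It suffices to find a homomorphism $\pi_1(\Sigma)\to\mathfrak S_{N+1}$ sending $\alpha$ to an $N$-cycle and $\beta$ to a permutation without fixed points. The orbit of the point fixed by $\alpha$ then gives the covering.

Let $u=(2\ 3\cdots N{+}1)$ and $v=(1\ 2\cdots N)$. The product $uv$ has no fixed point. The $N$-cycles $u^{-1}$, $v$ and $v^2$ are conjugate, so there are $x,y$ with $xu^{-1}x^{-1}=v$ and $yvy^{-1}=v^2$. That is, $[u,x]=uv$ and $[y,v]=v$.

Write $c_h=[a_1,b_1]\cdots[a_h,b_h]$. By the classification of compact surfaces \cite[\S1.3]{FM}, there is a presentation $\pi_1(\Sigma)=\langle a_i,b_i\mid c_g\rangle$ in which, up to conjugacy and inversion, $\alpha=a_1$ and $\beta$ is one of the words below. Generators not mentioned are sent to the identity.
\begin{itemize}
\item If $\alpha\cup\beta$ does not separate, $\beta=a_2$. Send $(a_1,a_2)$ to $(u,uv)$.
\item If $\beta$ separates, $\beta=c_h$ with $1\leq h<g$. Send $(a_1,b_1,a_g,b_g)$ to $(u,x,x,u)$.
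\item Otherwise $\beta=a_1^{-1}c_h$ with $2\leq h<g$. Send $(a_1,a_2,b_2,a_g,b_g)$ to $(u^{-1},y,v,v,y)$.
\end{itemize}
In each case $c_g\mapsto1$ and $\beta\mapsto uv$, as required.

\smallskip\noindent\emph{Step 2. Passing to the limit.}
Put base points on $\alpha$ and on its lifts of degree $1$. Good coverings then correspond to a countable family of subgroups of $\pi_1(\Sigma)$. This family is closed under finite intersections, since in a fiber product only one lift of $\alpha$ has degree $1$ in both factors. Intersecting the first $n$ of these subgroups gives a tower $(\Sigma_n,\alpha_n)$ of good coverings of $\Sigma$, where $\alpha_n$ is the lift of degree $1$. A good covering of $(\Sigma_n,\alpha_n)$ is also a good covering of $(\Sigma,\alpha)$, so $\Sigma_m\to\Sigma_n$ factors through it for large $m$.

Let $\alpha_\infty=\varprojlim\alpha_n$, and suppose that a leaf contains a simple closed geodesic $\beta$ disjoint from $\alpha_\infty$. By Lemma \ref{l.compact}, for large $n$ it projects injectively to a geodesic disjoint from $\alpha_n$. This geodesic has a one-to-one lift to every good covering of $(\Sigma_n,\alpha_n)$, contradicting Step 1. So the leaf of $\alpha_\infty$ is an annulus and all other leaves are planes. In particular, every closed geodesic in a leaf is a power of $\alpha_\infty$.

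There are finitely many closed geodesics of length at most $K$ in $\Sigma$, primitive or not. Those that are not powers of $\alpha$ have no closed lift of the same length to a leaf. Hence they have none to $\Sigma_n$ for large $n$, as an inverse limit of nonempty finite sets is nonempty. For such $n$, a simple closed geodesic of length at most $K$ in $\Sigma_n$ is a component of the preimage of $\alpha$, of degree less than $N$. It must be $\alpha_n$. This proves Theorem \ref{t.C}. \qed

\begin{thebibliography}{99}

\bibitem{AB} S. Alvarez and J. Brum, \emph{Topology of leaves for minimal laminations by non-simply-connected hyperbolic surfaces}, Groups Geom. Dyn. 16 (2022), 179--223.

\bibitem{ABMP} S. Alvarez, J. Brum, M. Mart\'inez and R. Potrie, \emph{Topology of leaves for minimal laminations by hyperbolic surfaces}, with an appendix written with M. Wolff, J. Topol. 15 (2022), 302--346; arXiv:1906.10029.

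\bibitem{Blanc} E. Blanc, \emph{Propri\'et\'es g\'en\'eriques des laminations}, Ph.D. thesis, Universit\'e Lyon 1, 2001.

\bibitem{CC} J. Cantwell and L. Conlon, \emph{Every surface is a leaf}, Topology 26 (1987), 265--285.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{FSW} J. E. Forn\ae ss, N. Sibony and E. F. Wold, \emph{Examples of minimal laminations and associated currents}, Math. Z. 269 (2011), 495--520.

\bibitem{GM} P. Gusm\~ao and C. Meni\~no Cot\'on, \emph{Every noncompact surface is a leaf of a minimal foliation}, arXiv:1910.13839.

\bibitem{Hall} M. Hall, Jr., \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. 67 (1949), 421--432.

\bibitem{Hempel} J. Hempel, \emph{Residual finiteness of surface groups}, Proc. Amer. Math. Soc. 32 (1972), 323.

\bibitem{Scott} P. Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. (2) 17 (1978), 555--565.

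\bibitem{Stallings} J. R. Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983), 551--565.

\bibitem{Whitehead} J. H. C. Whitehead, \emph{The immersion of an open $3$-manifold in euclidean $3$-space}, Proc. London Math. Soc. (3) 11 (1961), 81--90.

\bibitem{WZ} H. Wilton and P. Zalesskii, \emph{Distinguishing geometries using finite quotients}, Geom. Topol. 21 (2017), 345--384.

\end{thebibliography}

\end{document}
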